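\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[lemma]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\tE}{\widetilde{\mathbb{E}}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}

\title{Exact tail asymptotics of stationary densities\\ for random diffeomorphisms with bounded noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parskip 1.5mm
\maketitle

\begin{abstract}
We determine, up to a factor $1+o(1)$, the stationary density of a one-dimensional random diffeomorphism near a boundary point of its support. For nonlinear maps, only the first one or two terms of its logarithm were known. At a hyperbolic fixed point of the extremal map, the density is asymptotic to an explicit function times a log-periodic factor. At a nonhyperbolic fixed point, of any finite or infinite order of tangency, it is asymptotic to an explicit function times a constant. The noise density may be regularly varying of any index $k>-1$. We also prove a logarithmic scaling law in $\mathbb{R}^d$ at smooth, normally contracting boundaries.
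\end{abstract}

\section{Introduction}

A Markov process driven by bounded noise can remain in a bounded region forever. For random diffeomorphisms, the stationary density then vanishes to infinite order at the boundary of that region \cite{ZH}. The rate of decay governs how often the most extreme states are visited, and it reflects the dynamics at the boundary.

Consider order-preserving maps $x_{n+1}=h(x_n,\omega_n)$ of an interval, with noise in $[-1,1]$. The right endpoint $x_+$ of the support is a fixed point of the \emph{extremal map} $h_+=h(\cdot,1)$. Let $\phi(s)$ be the stationary density at distance $s$ from $x_+$, and put $\ell=\ln(1/s)$. For a noise density asymptotic to $\beta(1-\omega)^k$ with $k\in\mathbb{N}_0$, Lamb, Olic\'on-M\'endez and Rasmussen \cite{LOR} proved that
\begin{equation}\label{eq:old}
 \ln\phi(s)\sim\frac{k+1}{2\ln\lambda}\,\ell^2
 \qquad\text{or}\qquad
 \ln\phi(s)\sim-\frac{r(k+1)}{\alpha(r-1)}\,\frac{\ell}{s^{r-1}}.
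\end{equation}
The first law holds if $\lambda=h_+'(x_+)<1$, and the second if $h_+(x)-x\sim\alpha(x_+-x)^r$. Tey, Olic\'on-M\'endez, Lamb and Aihara \cite{TOLA} found the next term of the first law, with an error $O(\ell)$, for additive noise, $k=0$ and monotone $h_+'$. As far as we know, these are the best results for nonlinear maps.

More is known for affine maps, where the stationary law is that of a series of independent variables. Exact lower tails of such series were studied by Davis and Resnick \cite{DR} and Lifshits \cite{Lif}, using exponential tilting and normal approximation. Log-periodic factors appear in this setting \cite{DLL}, and earlier in de Bruijn's work on related functional equations \cite{dB48,dB53}.

In this paper we find an asymptotic equivalent of $\phi$ itself for nonlinear maps, at every type of boundary fixed point. Under the hypotheses of \cite{LOR} alone, we extend both laws in \eqref{eq:old} to three terms. We also obtain an analogue of the first law in higher dimensions, a problem left open in \cite{LOR}.

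\subsection{Example: an intermittency bifurcation}

The example in \cite{LOR} is $x_{n+1}=T(x_n)+\sigma\omega_n$, with $T(x)=b\tanh(x/2)$, $b>2$, and uniform noise. Up to a critical noise strength $\sigma^*$ there are two stationary distributions. Let $x_+$ be the right endpoint of the support of the left one.

For $\sigma<\sigma^*$, put $L=-\ln T'(x_+)>0$ and let $\vartheta>1$ solve $\vartheta e^{-\vartheta}=Ls/(2\sigma)$. Theorem~\ref{thm:hyp} gives
\[
 \phi(s)\sim\Psi(\vartheta/L)\,\vartheta^{-1/2}\exp\Big(-\frac{\vartheta^2}{2L}+\Big(\frac1L+\frac12\Big)\vartheta\Big)
\]
with a positive $1$-periodic function $\Psi$. At $\sigma=\sigma^*$ the periodic factor is absent. With the functions $v$ and $\theta$ defined in \eqref{eq:vtheta} below, and $\alpha=T''(x_+)/2$, Theorems~\ref{thm:nonhyp} and \ref{thm:exp} give
\[
 \phi(s)\sim\frac Cs\exp\Big(-\int_s^{s_0}\frac{\theta(y)}{v(y)}\,dy\Big),\qquad
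 \ln\phi(s)=-\frac1{\alpha s}\Big(2\ell+\ln\ell+\ln\frac{4\sigma}{\alpha}-2+o(1)\Big).
\]

\subsection{Set-up and main results}

Let $I$ be an interval, $h:I\times[-1,1]\to I$ a $C^1$ map, and $x_{n+1}=h(x_n,\omega_n)$ with i.i.d.\ $\omega_n$. Let $\mu$ be a stationary distribution with $x_+=\sup\operatorname{supp}\mu\in I$, and let $\lambda=h_+'(x_+)$. We use the following hypotheses.
\begin{itemize}
\item[(H1)] \textbf{Monotonicity.} $\partial_xh>0$ and $\partial_\omega h>0$.
\item[(H2)] \textbf{Noise.} The variable $\xi=1-\omega_0$ has a density $p\in L^{1+\varepsilon}([0,2])$, for some $\varepsilon>0$, which is regularly varying at $0$ with index $k>-1$. That is, $p(xu)/p(u)\to x^k$ as $u\to0$, for every $x>0$.
\item[(H3)] \textbf{Smoothness.} $h$ is $C^2$ near $(x_+,1)$. If $\lambda=1$, then $h_+$ is $C^3$ near $x_+$.
\end{itemize}
We work in the coordinate $s=x_+-x$, and write
\[
 H(s,\xi)=x_+-h(x_+-s,1-\xi),\qquad f(s)=H(s,0),\qquad \gamma(s)=\partial_\xi H(s,0),\qquad\gamma_0=\gamma(0).
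\]
In this coordinate $\mu$ has density $\phi$ and tail $F(s)=\mu([0,s])$. We will see that $f(0)=0$ and $0<f(s)<s$ for small $s>0$, so that $\lambda=f'(0)\in(0,1]$. Put
\[
 \kappa=k+1,\qquad L=\ln(1/\lambda),\qquad\Lambda(\zeta)=-\ln\E e^{-\zeta\xi}.
\]
If $p(u)\sim\beta u^k$, we also put $A=(\beta\,\Gamma(\kappa))^{1/\kappa}/\gamma_0$. All limits are as $s\to0$, and $s_0>0$ is a small fixed number.

\begin{thm}[\textbf{Exact asymptotics at a hyperbolic boundary}]\label{thm:hyp}
Assume (H1)--(H3) and $\lambda<1$. Let $\Sigma(z)=\sum_{j\ge0}\Lambda(\gamma_0\lambda^jz)$, and let $z=z(s)$ solve $\Sigma'(z)=s$. There is a continuous positive $1$-periodic function $\Pi$ such that
\begin{equation}\label{eq:hyp}
 \phi(s)\sim\Pi\Big(\frac{\ln z}{L}\Big)\frac{z\,e^{zs-\Sigma(z)}}{\sqrt{\ln z}},\qquad F(s)\sim\frac{\phi(s)}{z}.
\end{equation}
If moreover $p(u)=\beta u^k(1+O(u^\varepsilon))$ for some $\varepsilon>0$, and $\vartheta>1$ solves $\vartheta e^{-\vartheta}=ALs/\kappa$, then
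\begin{equation}\label{eq:closed}
 \phi(s)\sim\Psi(\vartheta/L)\,\vartheta^{-1/2}\exp\Big(-\frac{\kappa}{2L}\vartheta^2+\Big(\frac\kappa L-\frac\kappa2+1\Big)\vartheta\Big)
\end{equation}
for a continuous positive $1$-periodic function $\Psi$.
\end{thm}

The function $\Psi$ is not constant in general (Remark~\ref{rmk:osc}). For $\lambda=1$, define $v(s)>0$ and $\theta(s)>0$ by
\begin{equation}\label{eq:vtheta}
 v(s)=(s-f(s))\,\frac{\ln f'(s)}{f'(s)-1},\qquad \theta(s)=\Lambda\Big(\frac{\gamma(s)\theta(s)}{v(s)}\Big),
\end{equation}
where the first quotient is read as $1$ when $f'(s)=1$. For small $s$ the second equation has exactly one positive solution, because $\Lambda(\zeta)/\zeta$ decreases strictly from $\E\xi$ to $0$.

\begin{thm}[\textbf{Exact asymptotics at a nonhyperbolic boundary}]\label{thm:nonhyp}
Assume (H1)--(H3) and $\lambda=1$. There is a constant $C\in(0,\infty)$ such that
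\begin{equation}\label{eq:nonhyp}
 \phi(s)\sim C\,\frac{\sqrt{\theta(s)}}{v(s)}\exp\Big(-\frac{\theta(s)}2-\int_s^{s_0}\frac{\theta(y)}{v(y)}\,dy\Big),\qquad F(s)\sim\frac{v(s)}{\theta(s)}\,\phi(s).
\end{equation}
\end{thm}

Nothing is assumed here about the order of contact between $f$ and the identity. It may be infinite, and $s-f(s)$ need not be monotone. Formula \eqref{eq:nonhyp} has the same shape as de Bruijn's formula for the Dickman function \cite{dB51}.

Hypothesis (H3) asks for joint $C^2$ regularity of $h$, which \cite{LOR} does not. It cannot be replaced by joint $C^1$ regularity (Remark~\ref{rmk:sharp}). Without it we still have the following result, which covers all systems considered in \cite{LOR}.

\begin{thm}[\textbf{Three-term scaling laws}]\label{thm:exp}
Assume (H1) and (H2), with $p(u)\sim\beta u^k$.
\begin{itemize}
\item[(a)] If $f$ is $C^2$ and $\lambda<1$, then
\[
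 \ln\phi(s)=-\frac{\kappa}{2L}\ell^2-\frac\kappa L\,\ell\ln\ell+\Big(\frac\kappa L\ln\frac{eAL}{\kappa}-\frac\kappa2+1\Big)\ell+o(\ell).
\]
\item[(b)] If $f$ is $C^{r+1}$ and $s-f(s)\sim\alpha s^r$, with $\alpha>0$ and an integer $r\ge2$, then
\[
 \ln\phi(s)=-\frac{\kappa}{\alpha(r-1)s^{r-1}}\Big(r\ell+\ln\ell+\ln\frac{\kappa r}{A\alpha}-\frac r{r-1}+o(1)\Big).
\]
\end{itemize}
\end{thm}

For the last result, let $T$ be a $C^2$-diffeomorphism of $\mathbb{R}^d$, $d\ge2$, and let $x_{n+1}=T(x_n)+\omega_n$. Suppose that the density of $\omega_n$ vanishes outside the ball $|\omega|<\sigma$, and that inside it lies between two positive multiples of $(\sigma-|\omega|)^k$, where $k\ge0$. Let $\phi$ be a stationary density whose support $M$ is a compact domain with $C^2$ boundary and outer unit normal $\nu$. For $y\in\partial M$ put
\[
 \psi(y)=T^{-1}(y-\sigma\nu(y)),\qquad\lambda(y)=|DT(\psi y)^{\top}\nu(y)|,\qquad\lambda_j(y)=\prod_{i=0}^{j-1}\lambda(\psi^iy).
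\]
The map $\psi$ sends $\partial M$ to itself and reverses the \emph{boundary map} of \cite{KLR}. The number $\lambda(y)$ is the contraction rate in the normal direction.

\begin{thm}[\textbf{Scaling law in higher dimensions}]\label{thm:dim}
Suppose that, for some $N$,
\begin{equation}\label{eq:NH}
 \lambda_N(y)\max\{1,\|D\psi^N(y)\|^2\}<1\qquad\text{for all }y\in\partial M.
\end{equation}
Then, with $\kappa_d=k+(d+1)/2$ and uniformly in $y\in\partial M$,
\[
 \ln\phi(y-s\nu(y))=-\kappa_d\sum_{j\ge0}\ln^+\frac{\lambda_j(y)}{s}+O(\ell\ln\ell).
\]
In particular, if $\frac1j\ln\lambda_j(y)\to\chi(y)$, then $\ln\phi(y-s\nu(y))\sim\kappa_d\,\ell^2/(2\chi(y))$.
\end{thm}

Condition \eqref{eq:NH} is a normal hyperbolicity condition. It holds, for instance, when $T$ is a contracting similarity.

\subsection{Outlook}

Theorems~\ref{thm:hyp} and \ref{thm:nonhyp} imply that $\mu$ lies in the Gumbel domain of attraction (Corollary~\ref{cor:gumbel}). This supplies the law of rare events suggested in \cite{LOR} as a tool for estimating tails from data.

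Several questions remain. The factors $\Pi$, $\Psi$ and $C$ depend on the system away from $x_+$, and we do not compute them in general. Our estimates are not uniform as $\lambda\to1$, and they do not cover noise densities that vanish faster than every power. In higher dimensions we obtain only a logarithmic law, and only under \eqref{eq:NH}.

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} contains a comparison principle and a local limit theorem. Section~\ref{sec:fund} shows how to pass from the tail $F$ to the density $\phi$. Theorems~\ref{thm:hyp}--\ref{thm:exp} are proved in Section~\ref{sec:tails}, and Theorem~\ref{thm:dim} in Section~\ref{sec:dim}.

\section{Preliminaries}\label{sec:prelim}

In this section and the next, only (H1) and (H2) are assumed.

\subsection{Notation}

The letters $c,C$ denote positive constants that may change from line to line. We write $a\asymp b$ if $cb\le a\le Cb$. We use the uniform convergence theorem, Potter's bound and Karamata's theorem \cite[\S1.5]{BGT} in the following form:
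\begin{itemize}
\item[(R1)] $p(xu)/p(u)\to x^k$ as $u\to0$, locally uniformly in $x>0$;
\item[(R2)] $p(xu)/p(u)\le2\max\{x^{\kappa/2-1},x^\kappa\}$ whenever $u$ and $xu$ are small enough;
\item[(R3)] $\Prob(\xi\le u)\sim up(u)/\kappa$ as $u\to0$.
\end{itemize}
By (R2), $cu^\kappa\le p(u)\le Cu^{\kappa/2-1}$ for small $u$.

\subsection{Stationary distributions and the transfer operator}

The support of $\mu$ is the closure of its image under the random map. Comparing left endpoints gives $f(0)=0$. Also $F(s)>0$ for all $s>0$. Let $g=f^{-1}$. For small $s$ and $0\le y\le g(s)$, let $\xi(y,s)$ solve $H(y,\xi)=s$. When $H(0,\xi)<s$, let $G(s,\xi)$ solve $H(G,\xi)=s$. Stationarity gives $F=\cK F$ and $\phi=\cL\phi$ near $0$, where
\begin{gather*}
 \cK u(s)=\E\big[u(G(s,\xi));\,H(0,\xi)<s\big],\\
 \cL u(s)=\int_0^{g(s)}K(y,s)u(y)\,dy,\qquad K(y,s)=\frac{p(\xi(y,s))}{\partial_\xi H(y,\xi(y,s))}.
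\end{gather*}
We always use the version of the density for which $\phi=\cL\phi$ holds at every point. Since $H$ is $C^1$, (R1) gives, uniformly in $y\in[0,g(s))$,
\begin{equation}\label{eq:kernel}
 \xi(y,s)\sim\frac{s-f(y)}{\gamma_0}\sim\frac{\lambda(g(s)-y)}{\gamma_0},\qquad K(y,s)\sim\frac1{\gamma_0}\,p\Big(\frac{s-f(y)}{\gamma_0}\Big).
\end{equation}
In particular, $\cK1(s)\to0$ and $\cL1(s)\to0$.

\begin{lemma}\label{lem:basic}
We have $f(s)<s$ for small $s>0$. The density $\phi$ is bounded near $0$, and it is bounded away from zero on compact subsets of $(0,s_0]$.
\end{lemma}
\begin{proof}
If $f(s)\ge s$, then $G(s,\xi)\le s$, so $F(s)\le F(s)\,\cK1(s)$. This is impossible for small $s$. Next, $K(y,s)\le C(s-f(y))^{\kappa/2-1}$. By the beta integral, the kernel of $\cL^N$ is at most $C(s-f^N(y))^{N\kappa/2-1}$, which is bounded for $N\ge2/\kappa$. As $\phi$ is integrable, $\phi=\cL^N\phi$ is bounded near $0$. Finally, $K(y,s)\ge c(s-f(y))^\kappa$ gives $\phi(s)\ge cs^\kappa F(g(s/2))$.
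\end{proof}

\begin{lemma}[\textbf{Comparison principle}]\label{lem:comp}
Let $\mathcal{A}$ be $\cK$ or $\cL$, and let $s_1$ be small. Let $u,w\ge0$ be measurable on $(0,g(s_1)]$, with $u$ bounded. If $u\le\mathcal{A}u$ and $w\ge\mathcal{A}w$ on $(0,s_1]$, and $u\le w$ on $[s_1,g(s_1)]$, then $u\le w$ on $(0,s_1]$.
\end{lemma}
\begin{proof}
On $(0,s_1]$ we have $(u-w)_+\le\mathcal{A}(u-w)_+\le\frac12\sup(u-w)_+$. The supremum is finite, so it is zero.
\end{proof}

\subsection{Tilted noise}

Let $\pi_\zeta$ be the law of $X=\zeta\xi$ under the probability measure $e^{\Lambda(\zeta)-\zeta\xi}\,d\Prob$. Expectations under tilted measures are written $\tE$. The mean and variance of $\pi_\zeta$ are $m(\zeta)=\zeta\Lambda'(\zeta)$ and $V(\zeta)=-\zeta^2\Lambda''(\zeta)$.

The density of $\pi_\zeta$ is proportional to $e^{-x}p(x/\zeta)/p(1/\zeta)$. We apply (R1) and (R2) where $x/\zeta$ is small; the remaining part is exponentially small in $\zeta$. It follows that, as $\zeta\to\infty$, this density converges to $x^ke^{-x}/\Gamma(\kappa)$ in $L^1$, all moments converge, and the density stays bounded in $L^{1+\varepsilon}$ for some $\varepsilon>0$. Also $e^{-\Lambda(\zeta)}\sim\Gamma(\kappa)p(1/\zeta)/\zeta$. Hence
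\begin{equation}\label{eq:tilt}
 \Lambda(\zeta)\sim\kappa\ln\zeta,\qquad m,V\to\kappa,\qquad\zeta m'=m-V,\qquad\zeta V'=O(1),
\end{equation}
where we used that $2V-\zeta V'$ is the third cumulant. Moreover, $m(\zeta)\le C\min\{1,\zeta\}$ for all $\zeta>0$.

\begin{lemma}[\textbf{Local limit theorem}]\label{lem:llt}
Let $Z$ be a sum of $n$ independent variables with laws $\pi_{\zeta_1},\dots,\pi_{\zeta_n}$. As $n\to\infty$ and $\min_j\zeta_j\to\infty$, the density of $(Z-\tE Z)/\sqrt{\kappa n}$ converges to the standard normal density, uniformly and in $L^1$.
\end{lemma}
\begin{proof}
This is the classical Fourier argument. Let $\varphi_j$ be the characteristic functions of the summands. Convergence of the moments gives the central limit theorem, and also $|\varphi_j(u)|\le e^{-\kappa u^2/4}$ for $|u|\le u_0$, for some $u_0>0$. Convergence in $L^1$ gives $|\varphi_j(u)|\le c_0<1$ for $|u|\ge u_0$. By the Hausdorff--Young inequality, the $\varphi_j$ are bounded in $L^N$ for some integer $N$. Thus $\int_{|u|\ge u_0}\prod_j|\varphi_j|\le Cc_0^{n-N}$. Fourier inversion gives uniform convergence, and Scheff\'e's lemma gives convergence in $L^1$.
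\end{proof}

\section{A fundamental lemma}\label{sec:fund}

The tail $F$ is easier to study than $\phi$, because it is monotone. The next lemma allows us to differentiate its asymptotics.

\begin{lemma}\label{lem:fund}
Let $z:(0,s_0]\to(0,\infty)$ be continuous. Suppose that
\begin{itemize}
\item[(i)] $(g(s)-s)z(s)\to\infty$ and $z(g(s))\sim\lambda z(s)$;
\item[(ii)] $F(s+x/z(s))/F(s)\to e^x$ and $z(s+x/z(s))/z(s)\to1$, locally uniformly in $x\in\mathbb{R}$.
\end{itemize}
Then $\phi(s)\sim z(s)F(s)$.
\end{lemma}
\begin{proof}
Put $s'=g(s)$ and $z'=z(s')$. Let $S$ have law $\mu$, and let $\mu_s$ be the law of $z'(s'-S)$ given $S\le s'$. By (ii), $\mu_s$ converges weakly to the standard exponential law.

Every moment of $\mu_s$ stays bounded. Indeed, fix $\varepsilon>0$, and let $y_0=s'$ and $y_{j+1}=y_j-1/z(y_j)$. These numbers are positive, since $yz(y)\to\infty$ by (i). For small $s$, (ii) gives $F(y_{j+1})\le F(y_j)/2$ and $z(y_j)\le(1+\varepsilon)z(y_{j+1})$. Hence $\mu_s([\varepsilon^{-1}(1+\varepsilon)^j,\infty))\le2^{-j}$ for all $j$.

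Let $u=\lambda/(\gamma_0z')\sim1/(\gamma_0z(s))$ and $p_s(x)=p(xu)/p(u)$. We have $F(s)=\int_0^{s'}\Prob(\xi\le\xi(y,s))\,\mu(dy)$ and $\phi=\cL\phi$. So \eqref{eq:kernel} and (R3) yield
\[
 F(s)\sim\frac{up(u)}{\kappa}F(s')\int xp_s(x)\,\mu_s(dx),\qquad
 \phi(s)\sim\frac{p(u)}{\gamma_0}F(s')\int p_s(x)\,\mu_s(dx).
\]
By (R1), (R2) and the moment bounds, the first integral tends to $\Gamma(\kappa+1)$. Therefore
\begin{equation}\label{eq:Q}
 Q(s):=\frac{\phi(s)}{z(s)F(s)}\sim\frac1{\Gamma(\kappa)}\int p_s(x)\,\mu_s(dx).
\end{equation}
For the same reasons, $\int_\delta^\infty p_s\,d\mu_s\to\int_\delta^\infty x^ke^{-x}dx$ for every $\delta\in(0,1)$.

It remains to control $x<\delta$. For $x\le1$, the point $y=s'-x/z'$ lies in $[s,g(s)]$ by (i). The density of $\mu_s$ at $x$ is $\phi(y)/(z'F(s'))$, which is at most $2Q(y)$ by (ii). Hence, by (R2),
\begin{equation}\label{eq:small}
 \int_0^\delta p_s\,d\mu_s\le C\delta^{\kappa/2}\sup_{[s,g(s)]}Q.
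\end{equation}
With $\delta$ small and fixed, we get $Q(s)\le C+\frac12\sup_{[s,g(s)]}Q$ for all $s$ below some $s_1$. By Lemma~\ref{lem:basic}, $B_\varepsilon=\sup_{[\varepsilon,g(s_1)]}Q$ is finite, and it satisfies $B_\varepsilon\le\max\{C+B_\varepsilon/2,B_{s_1}\}$. So $Q$ is bounded near $0$. Letting $s\to0$ and then $\delta\to0$ in \eqref{eq:Q} and \eqref{eq:small} gives $Q\to1$.
\end{proof}

\section{Tails of stationary distributions}\label{sec:tails}

We assume (H1)--(H3) in Subsections~\ref{sec:hyp} and \ref{sec:nonhyp}.

\subsection{Hyperbolic boundaries}\label{sec:hyp}

Let $\lambda<1$. We reduce the problem to a sum of independent variables, and then use the tilting method of \cite{DR,Lif}.

Index the stationary chain backwards in time, so that $S_j=H(S_{j+1},\xi_j)$. Each $S_n$ has law $\mu$ and is independent of $\xi_0,\dots,\xi_{n-1}$. Put
\[
 Y_{j,n}=\gamma_0\sum_{i=j}^{n-1}\lambda^{i-j}\xi_i+\lambda^{n-j}S_n,\qquad Y_n=Y_{0,n}.
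\]

\begin{lemma}[\textbf{Linearisation}]\label{lem:lin}
There are $\varepsilon_0,C>0$ such that, if $s\lambda^{-n}\le\varepsilon_0$ and $\min\{S_0,Y_n\}\le s$, then $|S_0-Y_n|\le Cs^2\lambda^{-n}$.
\end{lemma}
\begin{proof}
We have $H(y,\xi)=\lambda y+\gamma_0\xi+O(y^2+\xi^2)$. So if $S_{i+1}$ and $\xi_i$ are $O(s\lambda^{-i})$ for $j\le i<n$, then
\begin{equation}\label{eq:linerr}
 |S_j-Y_{j,n}|\le C\sum_{i=j}^{n-1}\lambda^{i-j}s^2\lambda^{-2i}\le Cs^2\lambda^{-n-j}.
\end{equation}
Suppose that $S_0\le s$. Since $f(S_{i+1})\le S_i$ and $g(y)\le\lambda^{-1}y(1+Cy)$, induction gives $S_i\le g^i(s)\le2s\lambda^{-i}$ for $i\le n$, provided $\varepsilon_0$ is small. Also $\xi_i\le CS_i$, because $H(0,\xi_i)\le S_i$. Thus \eqref{eq:linerr} applies with $j=0$.

Suppose that $Y_n\le s$. All terms are nonnegative, so $Y_{j,n}\le s\lambda^{-j}$ and $\gamma_0\xi_j\le s\lambda^{-j}$. Starting from $S_n=Y_{n,n}$, downward induction with \eqref{eq:linerr} gives $S_j\le(1+C\varepsilon_0)s\lambda^{-j}\le2s\lambda^{-j}$ for every $j$. Again \eqref{eq:linerr} applies with $j=0$.
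\end{proof}

\begin{lemma}\label{lem:laplace}
Let $\hat\mu(z)=\E e^{-zS_0}$. As $z\to\infty$, we have $\hat\mu(z)\ge e^{-C\ln^2z}$ and
\[
 \hat\mu(z)\sim\Pi_0(\ln z/L)\,e^{-\Sigma(z)}
\]
for a continuous positive $1$-periodic function $\Pi_0$.
\end{lemma}
\begin{proof}
Fix $\lambda'\in(\lambda,1)$. For small $c$ and $s$ we have $H(s/\lambda',cs)\le s$. Hence
\[
F(s)\ge\Prob(\xi\le cs)F(s/\lambda')\ge c's^{\kappa+1}F(s/\lambda').
\]
Iterating gives $F(s)\ge e^{-C\ell^2}$. The lower bound follows from $\hat\mu(z)\ge e^{-1}F(1/z)$.

Lemma~\ref{lem:lin} with $n=1$ and $s=z^{-3/4}$ gives $|e^{-zS_0}-e^{-zY_1}|\le Cz^{-1/2}e^{-zY_1}+e^{-z^{1/4}}$. We take expectations, and use the lower bound to absorb the last term:
\[
 \hat\mu(z)=\hat\mu(\lambda z)\,e^{-\Lambda(\gamma_0z)}\,(1+O(z^{-1/2})).
\]
So $R=\hat\mu e^{\Sigma}$ satisfies $R(z)=R(\lambda z)(1+O(z^{-1/2}))$. Therefore $\ln R(e^{L(u+j)})$ converges as $j\to\infty$, uniformly in $u\ge0$. Its limit defines $\ln\Pi_0(u)$.
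\end{proof}

\begin{prop}\label{prop:saddle}
If $z\to\infty$ and $z(s-\Sigma'(z))$ stays bounded, then
\[
 F(s)\sim\Pi_0(\ln z/L)\,\frac{e^{zs-\Sigma(z)}}{\sqrt{2\pi\kappa L^{-1}\ln z}}.
\]
\end{prop}
\begin{proof}
By \eqref{eq:tilt},
\begin{equation}\label{eq:mean}
 z\Sigma'(z)=\sum_{j\ge0}m(\gamma_0\lambda^jz)\sim\frac\kappa L\ln z.
\end{equation}
Choose $n$ with $\lambda^nz\asymp\ln^3z$, so that $n\sim L^{-1}\ln z$. Then $s\lambda^{-n}\to0$ and $zs^2\lambda^{-n}\to0$. By Lemma~\ref{lem:lin}, $F(s)$ lies between two probabilities of the form $\Prob(zY_n\le b)$ with $b=zs+o(1)$.

Tilt the probability measure by $e^{-zY_n}$. Then $zY_n=Z+Z'$ with independent summands, where $Z'=z\lambda^nS_n$ and $Z$ is a sum of independent variables with laws $\pi_{\gamma_0\lambda^jz}$, $0\le j<n$. The terms $j\ge n$ in \eqref{eq:mean} add up to $O(\ln\ln z)$, so $b-\tE Z=O(\ln\ln z)$. By Lemma~\ref{lem:laplace}, the tilted probability of $\{Z'>x\}$ is at most
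\[
 e^{-x}/\hat\mu(\lambda^nz)\le e^{-x+C(\ln\ln z)^2}.
\]
Thus $(b-Z'-\tE Z)/\sqrt n\to0$ in probability. Let $p_Z$ be the tilted density of $Z$. Lemma~\ref{lem:llt} and dominated convergence give
\[
 \Prob(zY_n\le b)=e^b\,\E e^{-zY_n}\;\tE\int_0^\infty e^{-x}p_Z(b-Z'-x)\,dx\sim\frac{e^{b}\,\E e^{-zY_n}}{\sqrt{2\pi\kappa n}}.
\]
Finally, $\E e^{-zY_n}=e^{-\Sigma(z)+\Sigma(\lambda^nz)}\hat\mu(\lambda^nz)\sim\Pi_0(\ln z/L)e^{-\Sigma(z)}$ by Lemma~\ref{lem:laplace}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
The function $\Sigma'$ decreases strictly to $0$, so $z(s)$ is well defined for small $s$. By \eqref{eq:mean}, $z(s)\sim\kappa\ell/(Ls)$. This gives condition (i) of Lemma~\ref{lem:fund} and the second half of (ii). For the first half, apply Proposition~\ref{prop:saddle} at $s$ and at $s+x/z(s)$, with the same $z=z(s)$. Lemma~\ref{lem:fund} now yields \eqref{eq:hyp}, with $\Pi=(2\pi\kappa/L)^{-1/2}\Pi_0$.

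Suppose that $p(u)=\beta u^k(1+O(u^\varepsilon))$. Then $\Lambda(\gamma_0z)=\kappa\ln(z/A)+O(z^{-\varepsilon})$ and $m(\zeta)=\kappa+O(\zeta^{-\varepsilon})$. Hence the function
\[
 P(u)=\Sigma(Ae^u)-\frac{\kappa}{2L}u^2-\frac\kappa2u
\]
satisfies $P(u)-P(u-L)=O(e^{-\varepsilon u})$. It follows that $P(u)=P_\infty(u)+o(1)$ as $u\to\infty$, with $P_\infty$ continuous and $L$-periodic. For $z=Ae^\vartheta$ we have $zs=\kappa\vartheta/L=z\Sigma'(z)+O(1)$ and $z\sim z(s)$. Proposition~\ref{prop:saddle} with this $z$, together with $\phi\sim zF$, gives \eqref{eq:closed}.
\end{proof}

\begin{rmk}\label{rmk:osc}
The oscillation does occur, by a classical computation (cf.\ \cite{dB48}). Take $H=\lambda s+\xi/2$ with uniform noise. Then $\Pi_0=1$, so $\Psi(u/L)$ is a constant multiple of $e^{-P_\infty(u)}$. With $\varpi(u)=\ln(1-e^{-e^u})$ we have $P_\infty''(u)=-1/L-\sum_{j\in\mathbb{Z}}\varpi''(u+jL)$. Moreover $\int\varpi''(u)e^{wu}du=-w^2\Gamma(w)\zeta_{\mathrm R}(1+w)$ for $\operatorname{Re}w>-1$, where $\zeta_{\mathrm R}$ is the Riemann zeta function. This does not vanish at $w=2\pi i/L$, so $\Psi$ is not constant.
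\end{rmk}

\subsection{Nonhyperbolic boundaries}\label{sec:nonhyp}

Let $\lambda=1$. We construct an approximate solution $W$ of $\cK W=W$ whose relative errors are summable along orbits, and then prove that $F/W$ converges. The construction is of WKB type. State-dependent tilting and almost harmonic functions are used in a similar spirit, for other classes of chains, by Denisov, Korshunov and Wachtel \cite{DKW1,DKW2}. As in \cite{LOR}, we measure time along a flow. Ours is explicit, and its time-one map agrees with $f$ only approximately.

Put $D(s)=s-f(s)$ and $a=D'$. Then $v=DJ(a)$ is $C^2$, where $J(a)=-\ln(1-a)/a=1+a/2+\cdots$. Extend $D$ by zero to the left of $0$. The extension is nonnegative and has a Lipschitz derivative, with constant $B$ say. Therefore $0\le D(s-a/B)\le D(s)-a^2/(2B)$. With $\rho=v'$, this gives
\[
 a=O(\sqrt v),\qquad\rho=O(\sqrt v),\qquad v=D\,(1+O(\sqrt v)).
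\]
Let $s(t)$ solve $\dot s=-v(s)$ with $s(0)=s_0$, so that $s(t)\to0$ as $t\to\infty$. We read functions of $s$ also as functions of $t$, and a dot denotes $d/dt$. Then
\begin{equation}\label{eq:slow}
 \dot v=-\rho v,\qquad\dot\rho=O(v),\qquad\dot\gamma=O(v),\qquad\dot a=-vD''=O(v),\qquad\ddot a=O(v^{3/2}).
\end{equation}
In particular, $v^{-1/2}$ is Lipschitz in $t$, and $v$ changes by a factor $1+o(1)$ on time intervals of bounded length.

Let $\zeta=\gamma\theta/v$, so that $\theta=\Lambda(\zeta)$. Let $m$ and $V$ be the mean and variance of $\pi_\zeta$. By \eqref{eq:tilt}, $\zeta\to\infty$ and $\theta\sim\kappa\ln(1/v)$. Thus $\theta^jv^\varepsilon\to0$ for all $j,\varepsilon>0$. Differentiating the two relations between $\theta$ and $\zeta$, and writing $\eta=\dot\zeta/\zeta$, we find
\begin{equation}\label{eq:eta}
 \dot\theta=m\eta,\qquad\eta=\rho+\frac{\dot\theta}{\theta}+O(v),\qquad\frac d{dt}(\theta-m)=V\eta.
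\end{equation}
So $\eta=\rho/(1-m/\theta)+O(v)=O(\sqrt v)$, and $\dot\theta,\dot m,\dot V$ are $O(\sqrt v)$. It follows that $\eta$, $\dot\theta$ and $\frac d{dt}\ln(\theta-m)$ vary by $O(v)$ on time intervals of bounded length.

\begin{lemma}[\textbf{One step backwards}]\label{lem:step}
Let $s=s(t)$ and $U=\gamma\xi/v$. Uniformly for bounded $U$, we have $G(s,\xi)=s(t')$ with
\begin{equation}\label{eq:step}
 t'-t=U-1+\frac{\rho U^2}{2}+\frac{\dot a}{12}+O(vU+v^{3/2}).
\end{equation}
\end{lemma}
\begin{proof}
We first compute the time that the flow needs to go from $s$ to $f(s)$. For $y=s-Dx$ with $0\le x\le1$, and $b=DD''$, Taylor's theorem gives
\[
 D(y)=D\,\big(1-ax+\tfrac12bx^2+O(D^2)\big),\qquad D'(y)=a-bx+O(D^2).
\]
Since $b=O(D)$ and $a=O(\sqrt D)$,
\[
 \frac{D}{v(y)}=\frac{1+\frac12b(x-x^2)+O(D^{3/2})}{J(a)(1-ax)}.
\]
Now $\int_0^1(1-ax)^{-1}dx=J(a)$, so
\begin{equation}\label{eq:abel}
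 \int_{f(s)}^s\frac{dy}{v(y)}=1+\frac b{12}+O(D^{3/2})=1-\frac{\dot a}{12}+O(v^{3/2}).
\end{equation}

Next, $G=G(s,\xi)$ satisfies $G-s=O(v)$ and $s=f(G)+\gamma(G)\xi+O(\xi^2)$. Hence $f(G)=s-vU(1+O(v))$. By \eqref{eq:slow}, $s(t+u)=s-vu(1-\rho u/2+O(v))$ for bounded $u$. Therefore $f(G)=s(t+u)$ with $u=U+\rho U^2/2+O(vU)$. We apply \eqref{eq:abel} at the point $G$, and use $\dot a(t')=\dot a(t)+O(v^{3/2})$, to obtain \eqref{eq:step}.
\end{proof}

Define
\[
 W(t)=(\theta-m)^{-1/2}\exp\Big(-\frac\theta2-\frac{\theta a}{12}-\int_0^t\theta\,dt\Big),\qquad\text{so that}\quad\frac d{dt}\ln W=-\theta+O(\sqrt v).
\]
The term $\theta a/12$ tends to zero. Its role is to cancel the defect in \eqref{eq:abel}, which is what lets us treat tangencies of infinite order.

\begin{lemma}[\textbf{Approximate solution}]\label{lem:W}
We have $\cK W=W(1+O(v))$ and $\cK(sW)=sW+vW(1+o(1))$.
\end{lemma}
\begin{proof}
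Fix $N=2+2/\kappa$, and put $X=\zeta\xi=\theta U$. If $U>N$, then \eqref{eq:step} and the monotonicity of $G$ in $\xi$ give $t'\ge t+N-2$. Since $e^{-\theta}=v^{\kappa+o(1)}$, we have
\begin{equation}\label{eq:far}
 W(t')\le Ce^{-(N-2)\theta}W(t)=O(v)W(t),\qquad\tE[(1+X)^2;X>N\theta]\le C\theta^2e^{-(N-1)\theta}=O(v).
\end{equation}

Now let $U\le N$. By Lemma~\ref{lem:step}, \eqref{eq:slow} and \eqref{eq:eta}, the four terms of $\ln W$ have the following increments between $t$ and $t'$, each up to an error $O(v(1+X))$:
\begin{align*}
 -\textstyle\int\theta\,dt:&\qquad\theta-X-\frac{\rho X^2}{2\theta}-\frac{\theta\dot a}{12}-\frac{\dot\theta}{2}(U-1)^2,\\
 -\theta/2:&\qquad-\frac{\dot\theta}2(U-1),\\
 -\theta a/12:&\qquad\frac{\theta\dot a}{12},\\
 -\tfrac12\ln(\theta-m):&\qquad-\frac{V\eta\,(U-1)}{2(\theta-m)}.
\end{align*}
We add them, and use $\dot\theta=m\eta$ and $\rho+\dot\theta/\theta=\eta+O(v)$. The result is
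\[
 \ln\frac{W(t')}{W(t)}=\theta-X+\mathcal{E}+O(v(1+X)),\qquad
 \mathcal{E}=\frac{\eta}{2\theta}\Big(mX-X^2+V\,\frac{\theta-X}{\theta-m}\Big).
\]
On $\{X\le N\theta\}$ we have $|\mathcal{E}|\le C\sqrt v\,(1+X)=o(1)$. Hence
\[
 \frac{W(t')}{W(t)}=e^{\theta-X}\big(1+\mathcal{E}+O(v(1+X)^2)\big).
\]
The factor $e^{\theta-X}=e^{\Lambda(\zeta)-\zeta\xi}$ is exactly the density of the tilted measure. Under that measure $\mathcal{E}$ has mean zero, because $m^2-(m^2+V)+V=0$. Together with \eqref{eq:far}, this proves $\cK W=W(1+O(v))$.

For the second claim, write $\cK(sW)(s)=s\,\cK W(s)+\E[(G-s)W(G);H(0,\xi)<s]$. The first term is $sW+o(v)W$. In the second, $\{U>N\}$ contributes $O(sv)W$. On $\{U\le N\}$ we have $G-s=v(1-U)+O(v^{3/2})$, and $\tE U=m/\theta\to0$. So this event contributes $vW(1+o(1))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonhyp}]
Put $R=F/W$.

\noindent\textit{Step 1: barriers.} By Lemma~\ref{lem:W}, there is $B>0$ such that, for small $s$,
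\[
 \cK\big((1-Bs)W\big)\le(1-Bs)W,\qquad\cK\big((1+Bs)W\big)\ge(1+Bs)W.
\]
Let $s_1$ be small and $I_1=[s_1,g(s_1)]$. Lemma~\ref{lem:comp} gives
\begin{equation}\label{eq:barrier}
 \frac{\inf_{I_1}R}{1+Bg(s_1)}\le R(s)\le\frac{\sup_{I_1}R}{1-Bg(s_1)}\qquad\text{for all }s\le s_1.
\end{equation}
Thus $R$ is bounded above and away from zero. If $s_1=s(t_0)$, then $I_1$ corresponds to a subinterval of $[t_0-2,t_0]$. By \eqref{eq:barrier}, $R$ has a positive limit provided its oscillation on $[t_0-2,t_0]$ tends to zero as $t_0\to\infty$.

\noindent\textit{Step 2: loss of the phase.} In this step $v$, $\theta$ and $\zeta$ denote the values at time $t_0$. Put $n=\lceil\theta^3\rceil$, $\delta=v^{1/3}$ and $X=\zeta\xi$. Since $v^{-1/2}=O(t_0)$, we have $n=O(\ln^3t_0)$. For $|t-t_0|\le2Nn$, the values of $\ln v$, $\gamma$ and $\theta$ at $t$ differ from those at $t_0$ by $O(n\sqrt v)=o(\delta)$.

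Take such a $t$. If $X\le N\theta$, Lemma~\ref{lem:step} shows that $t'$ lies between the two times $t^\pm=t-1+X/\theta\pm\delta$. Moreover,
\[
 W(t^\pm)=W(t)\,e^{\theta-X}(1+O(\theta\delta)).
\]
As $F$ is nonincreasing in $t$, we have $F(t^+)\le F(t')\le F(t^-)$. The event $\{X>N\theta\}$ contributes $O(v)W(t)$ to $\cK F$, as in \eqref{eq:far}, because $R$ is bounded. Dividing $F=\cK F$ by $W(t)$, we obtain
\[
 \tE[R(t^+);X\le N\theta]-C\theta\delta\le R(t)\le\tE[R(t^-);X\le N\theta]+C\theta\delta.
\]
We iterate these inequalities $n$ times, starting from $t\in[t_0-2,t_0]$. Each step moves the time by at most $N$, so they remain applicable. The accumulated error is $O(n\theta\delta)=o(1)$. By \eqref{eq:far}, removing the restrictions $X\le N\theta$ costs $O(nv)=o(1)$. Here $R$ is extended by zero to the times below a large fixed threshold. With $Z$ a sum of $n$ independent variables of law $\pi_\zeta$, we get
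\[
 \tE R(t-n+n\delta+Z/\theta)-o(1)\le R(t)\le\tE R(t-n-n\delta+Z/\theta)+o(1).
\]
By Lemma~\ref{lem:llt}, the law of $Z/\theta$ is within $o(1)$ in total variation of a normal law with variance $\kappa n/\theta^2\to\infty$. A translation by at most $2+2n\delta\le3$ therefore changes it by $o(1)$ in total variation. Hence the oscillation of $R$ on $[t_0-2,t_0]$ tends to zero.

\noindent\textit{Step 3: the density.} We have shown that $F\sim CW$. Since $\theta a\to0$, $\theta-m\sim\theta$ and $dt=-ds/v$,
\[
 F(s)\sim C\theta^{-1/2}\exp\Big(-\frac\theta2-\int_s^{s_0}\frac{\theta}{v}\,dy\Big).
\]
Let $z=\theta/v$. It changes by a factor $1+o(1)$ on time intervals of bounded length, and $(g(s)-s)z\sim\theta\to\infty$. The point $s+x/z$ corresponds to the time $t-(x+o(1))/\theta$, so $W(s+x/z)/W(s)\to e^x$. Lemma~\ref{lem:fund} applies and gives \eqref{eq:nonhyp}.
\end{proof}

In both cases we verified condition (ii) of Lemma~\ref{lem:fund}. Its first half is the standard criterion for the Gumbel domain of attraction \cite[Chapter 1]{HF}.

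\begin{coro}\label{cor:gumbel}
Under (H1)--(H3), the distribution $\mu$, in the original coordinate $x$, belongs to the maximum domain of attraction of the Gumbel law.
\end{coro}

\subsection{Expansions under weaker smoothness}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
\textit{Step 1: model systems.} Keep $f$ unchanged near $0$, and extend it to a bounded map $\tilde f$ of $[0,\infty)$ of the same smoothness, with $\tilde f'>0$ and $\tilde f(s)<s$ for $s>0$. Consider the system $\tilde f(s)+\tilde\gamma\xi$, where $\xi$ has density proportional to $u^k$ on $[0,2]$. It has a compact invariant interval, and hence a stationary distribution. The support of this distribution contains $0$, because it is closed and $\tilde f$ maps it into itself. The model satisfies (H1)--(H3). By the choice of $\tilde\gamma$, its constant $A$ can be given any value $\tilde A>0$. Denote its density by $\phi_{\tilde A}$.

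Near $0$ the kernel of the model is $\tilde A^\kappa(s-f(y))^k/\Gamma(\kappa)$. By \eqref{eq:kernel}, the kernel of the original system is uniformly asymptotic to $A^\kappa(s-f(y))^k/\Gamma(\kappa)$. Lemmas~\ref{lem:basic} and \ref{lem:comp} therefore give, for each small $\varepsilon>0$,
\[
 c\,\phi_{A-\varepsilon}\le\phi\le C\,\phi_{A+\varepsilon}\qquad\text{near }0.
\]
The claimed expansions involve $A$ only in the last coefficient, and continuously. So it suffices to prove them for the models.

\noindent\textit{Step 2: the expansions.} In case (a), $\vartheta=\ell+\ln\ell+\ln\frac{\kappa}{AL}+o(1)$, and we substitute this into \eqref{eq:closed}.

In case (b), $v=\alpha s^r(1+O(s))$ and $\theta=\kappa\ln(\theta/(Av))+o(1)$. Hence
\[
 \theta/\kappa=r\ell+\ln\ell+\ln\frac{\kappa r}{A\alpha}+o(1).
\]
We substitute this into \eqref{eq:nonhyp}, where the terms outside the integral contribute $O(\ell)$ to $\ln\phi$. The claim follows from
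\begin{align*}
 \int_s^{s_0}\frac{\ln(1/y)}{y^r}\,dy&=\frac{s^{1-r}}{r-1}\Big(\ell-\frac1{r-1}\Big)+O(1),\\
 \int_s^{s_0}\frac{\ln\ln(1/y)}{y^r}\,dy&=\frac{s^{1-r}}{r-1}\big(\ln\ell+o(1)\big).\qedhere
\end{align*}
\end{proof}

\begin{rmk}\label{rmk:sharp}
Take $H=\lambda s+\xi$ and $0<c<1$. Compare uniform noise with a continuous positive density that equals $\frac12(1+(\ln\frac1u)^{-c})$ near $0$. The two functions $\Lambda$ differ by $(1+o(1))(\ln z)^{-c}$, so the two functions $\Sigma$ differ by a quantity of order $(\ln z)^{1-c}$. By Theorem~\ref{thm:hyp}, $\ln F(s)=\min_z(zs-\Sigma(z))+O(\ln\ell)$ and $\phi/F\sim\ell/(Ls)$ in both cases. So the two values of $\ln\phi$ differ by a quantity of order $\ell^{1-c}$. Thus the error $o(\ell)$ in Theorem~\ref{thm:exp}(a) cannot be replaced by a smaller power of $\ell$.

The second noise is the image of the uniform one under a $C^1$-diffeomorphism with derivative $1$ at $0$. Absorbing this map into $H$ gives a $C^1$ system with uniform noise and linear $f$ for which \eqref{eq:hyp} fails.
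\end{rmk}

\section{Tails in higher dimensions}\label{sec:dim}

In this section $p$ is the density of $\omega_n$, and $\cL w(x')=\int_Mp(x'-Tx)w(x)\,dx$. The density $\phi=\cL\phi$ is bounded. We write points of $M$ near $\partial M$ as $(y,s)=y-s\nu(y)$, and put
\[
 \Phi(y,s)=\sum_{j\ge0}\ln^+(\lambda_j(y)/s).
\]
All estimates are uniform in $y$.

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
\textit{Step 1: the predecessors of a point.} The support satisfies $M=T(M)+\overline{B}_\sigma(0)$. A ball of radius $\sigma$ that lies in $M$ and contains $y\in\partial M$ must have centre $y-\sigma\nu(y)$. Hence $q_y(x)=|y-Tx|-\sigma$ is nonnegative on $M$ and vanishes only at $\psi y$. This point lies in $\partial M$, and the gradient of $q_y$ there is $-\lambda(y)\nu(\psi y)$.

The minimum of $q_y|_{\partial M}$ is nondegenerate. Indeed, let $\nu_T$ be the outer normal of $T(M)$. At $w=T\psi y$, the Hessian of $\frac12|y-\cdot|^2$ on $\partial T(M)$ is $\mathrm{Id}+\sigma D\nu_T(w)$. This is the derivative of $w\mapsto w+\sigma\nu_T(w)$, which is a left inverse of the $C^1$ map $y\mapsto y-\sigma\nu(y)$. So the Hessian is invertible, and by minimality it is positive definite.

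For $x=(u,t)$ near $\psi y$, put $\Delta=|u-\psi y|$. We obtain
\[
 q_y(u)\asymp\Delta^2,\qquad q_y(x)=q_y(u)+\lambda(y)t\,(1+O(t+\Delta)).
\]
Let $x'=(y,s)$ with $s$ small. If $x\in M$ and $|x'-Tx|\le\sigma$, then $q_y(x)\le s$. By compactness $x$ is then close to $\psi y$, and so $t=O(s)$ and $\Delta=O(\sqrt s)$. In this range
\[
 \sigma-|x'-Tx|=s-\lambda(y)t-q_y(u)+O(s^{3/2}).
\]
This has two consequences.
\begin{itemize}
\item[(a)] If $p(x'-Tx)>0$, then $\lambda(y)t\le(1+1/\ell)s$ and $\Delta\le C\sqrt s$. Also $\cL1(x')\le Cs^k\cdot s\cdot s^{(d-1)/2}=Cs^{\kappa_d}$.
\item[(b)] On the set where $1-2/\ell\le\lambda(y)t/s\le1-1/\ell$ and $\Delta\le\sqrt s/\ell$, we have $\sigma-|x'-Tx|\ge s/(2\ell)$. The integral of $p(x'-Tx)$ over this set is therefore at least $cs^{\kappa_d}\ell^{-k-d}$.
\end{itemize}

\noindent\textit{Step 2: regularity of $\Phi$.} By \eqref{eq:NH} and compactness, $\lambda_j\le Cc_1^{j-i}\lambda_i$ for $i\le j$, with $c_1<1$. Moreover, $|\psi^Ny-\psi^Ny'|\le\lambda_N(y)^{-1/2}|y-y'|$ whenever $|y-y'|$ is small enough. If $|y-y'|=O(\sqrt s)$, it follows that
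\[
 |\psi^jy-\psi^jy'|\le C\sqrt{s/\lambda_j(y)}\qquad\text{for all }j.
\]
This holds by induction while the right-hand side is small, and afterwards because $\partial M$ is bounded. Since $\ln\lambda$ is Lipschitz, summing a geometric series gives $|\ln\lambda_j(y)-\ln\lambda_j(y')|\le C\sqrt{s/\lambda_j(y)}$. Summing again over those $j$ with $\lambda_j(y)>s$ gives $\Phi(y,s)\le\Phi(y',s)+C$. By symmetry, $\Phi(y,s)-\Phi(y',s)=O(1)$.

We also have $\partial\Phi/\partial\ell=\#\{j:\lambda_j(y)>s\}\asymp\ell$ and $\Phi(y,s)=\ell+\Phi(\psi y,s/\lambda(y))$. Consequently,
\begin{equation}\label{eq:Phi}
 \Phi(u,t)=\Phi(y,s)-\ell+O(1)\qquad\text{if }\Delta=O(\sqrt s)\text{ and }\lambda(y)t=(1+O(1/\ell))s.
\end{equation}

\noindent\textit{Step 3: barriers.} Put $\ell^*(y,s)=\ell+\frac1N\sum_{j<N}\ln\lambda_j(y)$. For $(u,t)$ as in \eqref{eq:Phi},
\[
 \ell^*(u,t)=\ell^*(y,s)+\tfrac1N\ln\lambda_N(y)+o(1)\le\ell^*(y,s)-c_0
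\]
with a constant $c_0>0$. Let $B=(k+d+1)/c_0$ and $W_\pm=\exp(-\kappa_d\Phi\pm B\ell^*\ln\ell^*)$. For the same $(u,t)$,
\[
 W_+(u,t)\le Cs^{-\kappa_d}\ell^{-k-d-1}W_+(y,s),\qquad W_-(u,t)\ge cs^{-\kappa_d}\ell^{k+d+1}W_-(y,s).
\]
Since $\partial\Phi/\partial\ell\asymp\ell$, the function $W_+(u,t)$ increases with $t$ for small $t$. Thus (a) gives $\cL W_+\le W_+$, and (b) gives $\cL W_-\ge W_-$, on a collar $\{0<s\le s_1\}$ where also $\cL1\le\frac12$.

By (a), the predecessors of this collar lie in $\{s\le Cs_1\}$. On $\{s_1\le s\le Cs_1\}$, the density $\phi$ is bounded away from zero. Indeed, it is at least a multiple of $\int(\sigma-|x'-Tx|)_+^{k+1}\phi(x)\,dx$. This is continuous in $x'=(y,s)$, and it is positive because $|x'-T\psi y|<\sigma$ and $\psi y\in M$. The proof of Lemma~\ref{lem:comp} now gives $cW_-\le\phi\le CW_+$ on the collar, which is the first claim.

Finally, if $\frac1j\ln\lambda_j(y)\to\chi(y)$, then $\chi(y)<0$ by \eqref{eq:NH}, and $\Phi(y,s)\sim\ell^2/(2|\chi(y)|)$.
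\end{proof}

\end{document}
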